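\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cs}{\ensuremath{\mathrm{C}^\ast}}
\newcommand{\Csr}{\mathrm{C}^\ast_{\mathrm r}}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}

\begin{document}

\title[Fourier extraction by a triple product]{Fourier coefficient extraction by a triple product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fourier coefficient extraction theorem of Amrutam--Klisse--Pagliero for invariant subalgebras of crossed products by inner \Cs-selfless groups. If $z$ is a Fourier term of an element $x$, we obtain $zz^*z$ as a limit of averages of products of three conjugates of $x$ and $x^*$. The proof uses the normal form in a free product, Powers' norm estimate, and continuous functional calculus. It applies without change to invariant ternary rings of operators, and it also yields the von Neumann algebraic version of the theorem.
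\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Selfless \Cs-probability spaces were defined by Robert \cite{Rob}, and large classes of reduced group \Cs-algebras were shown to be selfless by Amrutam--Gao--Kunnawalkam Elayavalli--Patchell \cite{AGKP} and by Ozawa \cite{Oza}. In many of these examples the free unitary in the ultrapower is represented by a family of group elements. Amrutam--Klisse--Pagliero \cite{AKP} call such groups \emph{inner \Cs-selfless} (see Definition~\ref{def:inner}), and they show that this property controls the subalgebras that are invariant under conjugation.

The question whether invariant subalgebras come from subgroups was studied for group von Neumann algebras by Kalantar--Panagopoulos \cite{KP}, Amrutam--Jiang \cite{AJ23}, and Chifan--Das--Sun \cite{CDS}, among others. For reduced group \Cs-algebras, positive answers were given by Amrutam--Jiang \cite{AJ25} and Amrutam \cite{AmrRel,AmrPSL}. Versions for random subalgebras appear in \cite{FOT,AGHJ}. The main theorem of \cite{AKP} treats crossed products, and requires invariance only under a normal subgroup. Our aim is to give an elementary proof of it.

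Recall that a \emph{ternary ring of operators} (abbreviated TRO) in a \Cs-algebra is a closed linear subspace $B$ such that $xy^*z\in B$ whenever $x,y,z\in B$. Every \Cs-subalgebra, unital or not, is a TRO. For \Cs-subalgebras, the following statement is \cite[Theorem~4.1]{AKP}.

\begin{introtheorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $(g_i)_{i\in I}$ and $\U$ witness inner \Cs-selflessness of a discrete group $\Gamma$, and that $\alpha$ is an action of $\Gamma$ on a unital \Cs-algebra $A$ with $\lim_{i\to\U}\|\alpha_{g_i}(a)-a\|=0$ for all $a\in A$. If a \Cs-subalgebra, or more generally a TRO, $B\subseteq A\rtimes_{\alpha,\mathrm r}\Gamma$ is invariant under conjugation by a non-trivial normal subgroup $N\triangleleft\Gamma$, then
\[
\E_A(b\lambda_g^*)\lambda_g\in B\qquad\text{for all }b\in B,\ g\in\Gamma.
\]
\end{introtheorem}

The proof in \cite{AKP} has several stages. A product of four conjugates is first averaged onto the cyclic subgroup generated by an auxiliary word in $\Gamma\star\mathbb Z$, using north--south dynamics on the compactified Bass--Serre tree. Functional calculus then gives elements of the subalgebra supported on the normal closure of that word. Two such normal closures are intersected, the intersection is shown to be plump by means of strong proximality, and a further averaging over it recovers the term at $g$. Finally, the result is transferred to the ultrapower through a quotient of a full amalgamated free product.

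We replace these stages with one identity. For group elements $g,t$ and $g':=tgt^{-1}$, we have
\begin{equation}\label{eq:identity}
g=(gg'g^{-1})\cdot(g')^{-1}\cdot(g'g(g')^{-1})
=(rgr^{-1})\cdot(tgt^{-1})^{-1}\cdot(sgs^{-1}),
\end{equation}
where $r:=gtg^{-1}$ and $s:=tr^{-1}$ lie in the normal closure of $t$. This identity is rigid when $t$ is free from $\Gamma$. Namely, if the three displayed copies of $g$ on the right are replaced by non-trivial elements of $\Gamma$ that are not all equal to $g$, the product leaves $\Gamma$. Now let $x$ satisfy $\E_A(x)=0$, and consider
\[
(\lambda_rx\lambda_r^*)(\lambda_tx\lambda_t^*)^*(\lambda_sx\lambda_s^*).
\]
When we average over $t$, every term of this product disappears except for $zz^*z$, where $z:=\E_A(x\lambda_g^*)\lambda_g$. Taking a cube root gives $z$.

Several ingredients are borrowed. The use of the ultrapower, the replacement of the witness by words with values in $N$, and the plan of multiplying conjugates, averaging, and applying functional calculus all come from \cite{AKP}. Averaging was applied to invariant \Cs-subalgebras earlier in \cite{AJ25,AmrPSL}. Our norm estimate is the classical one of Powers \cite{Pow} and Paschke--Salinas \cite{PS}, and its use to approximate $\E_A$ goes back to de la Harpe--Skandalis \cite{HS}. Cube roots in TROs are standard. What is new, as far as we know, is the use of \eqref{eq:identity} to land directly on $g$ (Lemma~\ref{lem:word}). All of these ingredients are proved below, and no result of \cite{AKP} is used.

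\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up the notation. In Section~\ref{sec:main} we prove Theorem~\ref{thm:intro} and obtain the relative \Cs-invariant subalgebra rigidity property in Corollary~\ref{cor:isr}. In Section~\ref{sec:tracial} we show that the same computation proves the tracial extraction theorem of \cite{AKP}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Free products of groups}
Throughout, $\Gamma$ is a non-trivial discrete group with neutral element $e$, and $G:=\Gamma\star\langle h\rangle$, where $h$ has infinite order. Each element of $G$ has a unique \emph{normal form}, which is a product of \emph{syllables} taken alternately from $\Gamma\setminus\{e\}$ and $\langle h\rangle\setminus\{e\}$. We write $\pi\colon G\to\Gamma$ for the homomorphism that fixes $\Gamma$ pointwise and sends $h$ to $e$. Given a family $(g_i)_{i\in I}\subseteq\Gamma$, we write $\varphi_i\colon G\to\Gamma$ for the homomorphism that fixes $\Gamma$ pointwise and sends $h$ to $g_i$.

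\subsection{Crossed products and ultrapowers}
Let $\alpha$ be an action of $\Gamma$ on a unital \Cs-algebra $A$. The reduced crossed product $P:=A\rtimes_{\alpha,\mathrm r}\Gamma$ contains $A$ and $\Csr(\Gamma)$, with $\lambda_fa\lambda_f^*=\alpha_f(a)$. The finite sums $\sum_fa_f\lambda_f$ are dense in $P$, and the canonical conditional expectation $\E_A\colon P\to A$ sends such a sum to $a_e$; see \cite[Section~4.1]{BO}. We call
\[
x_g:=\E_A(x\lambda_g^*)\lambda_g
\]
the \emph{Fourier term} of $x\in P$ at $g\in\Gamma$. The map $x\mapsto x_g$ is a linear contraction.

For an ultrafilter $\U$ on a set $I$, the \emph{norm ultrapower} $P^\U$ consists of the classes $(y_i)_{i\to\U}$ of bounded families in $P$, with norm $\lim_{i\to\U}\|y_i\|$. We identify $P$ with the classes of constant families. For a TRO $B\subseteq P$, let $B^\U$ be the set of classes of bounded families in $B$. This is a linear subspace closed under the triple product $xy^*z$. If $y\in P$ and $c=(b_i)_{i\to\U}\in B^\U$, then $\|y-c\|=\lim_{i\to\U}\|y-b_i\|\geq\operatorname{dist}(y,B)$. Hence
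\begin{equation}\label{eq:descent}
P\cap\overline{B^\U}=B.
\end{equation}

\subsection{Inner \texorpdfstring{\Cs}{C*}-selfless groups}

\begin{definition}[{\cite[Definition~3.1]{AKP}}]\label{def:inner}
A family $(g_i)_{i\in I}\subseteq\Gamma$ and an ultrafilter $\U$ on $I$ \emph{witness inner \Cs-selflessness} of $\Gamma$ if there is a unital embedding $\theta\colon\Csr(G)\to\Csr(\Gamma)^\U$ that is diagonal on $\Csr(\Gamma)$ and sends $\lambda_h$ to $(\lambda_{g_i})_{i\to\U}$. The group $\Gamma$ is \emph{inner \Cs-selfless} if such a witness exists.
\end{definition}

Note that $\theta(\lambda_w)=(\lambda_{\varphi_i(w)})_{i\to\U}$ for every $w\in G$.

\section{Invariant subalgebras of crossed products}\label{sec:main}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
Suppose that $(g_i)_{i\in I}$ and $\U$ witness inner \Cs-selflessness of $\Gamma$, and that $\alpha$ is an action of $\Gamma$ on a unital \Cs-algebra $A$ with
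\begin{equation}\label{eq:compatible}
\lim_{i\to\U}\|\alpha_{g_i}(a)-a\|=0\qquad\text{for all }a\in A.
\end{equation}
Let $\{e\}\neq N\triangleleft\Gamma$, and let $B\subseteq A\rtimes_{\alpha,\mathrm r}\Gamma$ be a TRO, for instance a \Cs-subalgebra, that is invariant under conjugation by $N$. Then $b_g\in B$ for all $b\in B$ and $g\in\Gamma$.
\end{theorem}

The proof is in Subsection~\ref{subsec:proof}. We first record an application. For unital subalgebras it is the relative \Cs-invariant subalgebra rigidity property of \cite[Corollary~4.4]{AKP}, and the deduction is the same as there.

\begin{corollary}\label{cor:isr}
Let $\Gamma$ be inner \Cs-selfless, and let $B\subseteq\Csr(\Gamma)$ be a non-zero TRO that is invariant under conjugation by a non-trivial normal subgroup. Then $B=\lambda_g\Csr(\Lambda)$ for some $g\in\Gamma$ and $\Lambda\leq\Gamma$. If $B$ is a \Cs-subalgebra, then $B=\Csr(\Lambda)$.
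\end{corollary}

\begin{proof}
Put $S:=\{f\in\Gamma\mid\lambda_f\in B\}$. By Theorem~\ref{thm:main} with $A=\mathbb C$, every element of $B$ has Fourier support in $S$. In particular $S\neq\emptyset$. Since $SS^{-1}S\subseteq S$, the set $S$ is a coset $g\Lambda$, so $\lambda_g\Csr(\Lambda)\subseteq B$. Conversely, for $b\in B$ the element $\lambda_g^*b$ is supported in $\Lambda$, and therefore equals its image under the conditional expectation onto $\Csr(\Lambda)$. If $B$ is a \Cs-subalgebra, then $\lambda_g^*\lambda_g\in B$, so $e\in S$ and $S=\Lambda$.
\end{proof}

\subsection{Averaging in the free product}

For an integer $j\geq1$, we say that $v\in G$ is \emph{$j$-framed} if the first syllable of its normal form is $h^j$ and the last is $h^{-j}$. The following is Powers' estimate \cite{Pow,PS}; compare \cite[Lemma~3.8]{AKP}.

\begin{lemma}\label{lem:powers}
If $v_j\in G$ is $j$-framed for $j=1,\dots,m$, then $\|\sum_{j=1}^m\lambda_{v_j}\|\leq2\sqrt m$ in $\Csr(G)$.
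\end{lemma}

\begin{proof}
Let $S_j\subseteq G$ be the set of elements whose first syllable is $h^j$, and let $p_j$ be the projection of $\ell^2(G)$ onto $\ell^2(S_j)$. These projections are mutually orthogonal. If $w\notin S_j$, the last syllable $h^{-j}$ of $v_j$ does not cancel completely in the product $v_jw$, so $v_jw\in S_j$. Thus $\lambda_{v_j}=\lambda_{v_j}p_j+p_j\lambda_{v_j}(1-p_j)$. For a unit vector $\xi\in\ell^2(G)$ we obtain
\[
\Big\|\sum_{j=1}^m\lambda_{v_j}\xi\Big\|
\leq\sum_{j=1}^m\|p_j\xi\|+\Big(\sum_{j=1}^m\|p_j\lambda_{v_j}(1-p_j)\xi\|^2\Big)^{1/2}
\leq2\sqrt m.\qedhere
\]
\end{proof}

\subsection{The triple product}

Fix $n,g\in\Gamma\setminus\{e\}$. For $j\geq1$ and $f_1,f_2,f_3\in\Gamma$, define elements of $G$ by
\begin{gather}
t_j:=h^jnh^{-j}n^{-1},\qquad r_j:=gt_jg^{-1},\qquad s_j:=t_jr_j^{-1},\label{eq:conjugators}\\
W_j(f_1,f_2,f_3):=(r_jf_1r_j^{-1})\,(t_jf_2t_j^{-1})^{-1}\,(s_jf_3s_j^{-1}).\notag
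\end{gather}

\begin{lemma}\label{lem:word}
Let $j\geq1$ and $f,f_1,f_2,f_3\in\Gamma\setminus\{e\}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The element $t_jft_j^{-1}$ is $j$-framed.
\item We have $W_j(g,g,g)=g$. If $(f_1,f_2,f_3)\neq(g,g,g)$, then $g^{-1}W_j(f_1,f_2,f_3)$ is $j$-framed.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because $t_jft_j^{-1}=h^j\,n\,h^{-j}\,(n^{-1}fn)\,h^j\,n^{-1}\,h^{-j}$ is a normal form.

For (ii), write $c':=t_jct_j^{-1}$ for $c\in\Gamma$. By (i), a product $c_0'd_1c_1'\cdots d_kc_k'$ with $k\geq0$ and all $c_l,d_l\in\Gamma\setminus\{e\}$ is $j$-framed. We have $r_jf_1r_j^{-1}=g(g^{-1}f_1g)'g^{-1}$ and $s_j=g'g^{-1}$, so
\[
g^{-1}W_j(f_1,f_2,f_3)=(g^{-1}f_1g)'\;g^{-1}\;(f_2^{-1}g)'\;(g^{-1}f_3g)\;(g^{-1})'.
\]
If $f_2\neq g$, all five factors are non-trivial, so the product is $j$-framed. If $f_2=g$, it equals
\[
(g^{-1}f_1g)'\;(g^{-2}f_3g)\;(g^{-1})',
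\]
which is $j$-framed unless $f_3=g$. If $f_2=f_3=g$, it equals $(g^{-1}f_1)'$. This is $j$-framed unless $f_1=g$, in which case it is $e$.
\end{proof}

We also need the standard fact that TROs are closed under cube roots.

\begin{lemma}\label{lem:root}
Let $B$ be a TRO in a unital \Cs-algebra $P$. If $z\in P$ and $zz^*z\in B$, then $z\in B$.
\end{lemma}

\begin{proof}
Put $y:=zz^*z$. Then $y(y^*y)^k\in B$ for all $k\geq0$, so $y\psi(y^*y)\in B$ for every continuous function $\psi$ on $[0,\infty)$. Since $y^*y=(z^*z)^3$, it follows that $y(z^*z+\varepsilon)^{-1}\in B$ for every $\varepsilon>0$. Finally,
\[
\|z-y(z^*z+\varepsilon)^{-1}\|=\varepsilon\|z(z^*z+\varepsilon)^{-1}\|
\leq\sup_{\rho\geq0}\frac{\varepsilon\rho}{\rho^2+\varepsilon}=\frac{\sqrt\varepsilon}{2}.\qedhere
\]
\end{proof}

\subsection{Proof of the extraction theorem}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
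Put $P:=A\rtimes_{\alpha,\mathrm r}\Gamma$, and consider the unitary representation
\[
u_w:=\theta(\lambda_w)=(\lambda_{\varphi_i(w)})_{i\to\U}\in P^\U\qquad(w\in G).
\]
We have $u_f=\lambda_f$ for $f\in\Gamma$, and $u_h$ commutes with $A$ by \eqref{eq:compatible}. Therefore
\begin{equation}\label{eq:covariance}
u_wau_w^*=\alpha_{\pi(w)}(a)\qquad\text{for all }w\in G,\ a\in A.
\end{equation}
Let $K$ be the normal subgroup $\ker\pi\cap\bigcap_{i\in I}\varphi_i^{-1}(N)$ of $G$. For $k\in K$, the unitary $u_k$ commutes with $A$ by \eqref{eq:covariance}, and $u_kBu_k^*\subseteq B^\U$ by $N$-invariance. Choose $n\in N\setminus\{e\}$ and define $t_j$ as in \eqref{eq:conjugators}. Then $\pi(t_j)=e$ and $\varphi_i(t_j)=(g_i^jng_i^{-j})n^{-1}\in N$, so $t_j\in K$. Since $\theta$ is contractive, Lemma~\ref{lem:powers} gives
\begin{equation}\label{eq:small}
\Big\|\frac1m\sum_{j=1}^mu_{v_j}\Big\|\leq\frac2{\sqrt m}\qquad\text{whenever each $v_j$ is $j$-framed.}
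\end{equation}

\smallskip
\noindent\emph{Case 1: $g=e$.} Define linear contractions $\Phi_m\colon P\to P^\U$ by
\[
\Phi_m(x):=\frac1m\sum_{j=1}^mu_{t_j}xu_{t_j}^*.
\]
They fix $A$. For $a\in A$ and $f\neq e$, Lemma~\ref{lem:word}(i) and \eqref{eq:small} show that
\[
\Phi_m(a\lambda_f)=a\cdot\frac1m\sum_{j=1}^mu_{t_jft_j^{-1}}\longrightarrow0.
\]
By density, $\Phi_m(x)\to x_e$ for every $x\in P$. For $b\in B$ we have $\Phi_m(b)\in B^\U$, so $b_e\in B$ by \eqref{eq:descent}.

\smallskip
\noindent\emph{Case 2: $g\neq e$.} Define $r_j,s_j$ as in \eqref{eq:conjugators}. They belong to $K$, because $K$ is normal. Define $\Psi_m\colon P\to P^\U$ by
\[
\Psi_m(x):=\frac1m\sum_{j=1}^m(u_{r_j}xu_{r_j}^*)\,(u_{t_j}xu_{t_j}^*)^*\,(u_{s_j}xu_{s_j}^*),
\]
so that $\Psi_m(B)\subseteq B^\U$. We claim that
\begin{equation}\label{eq:limit}
\Psi_m(x)\longrightarrow x_gx_g^*x_g\qquad\text{for every $x\in P$ with $x_e=0$.}
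\end{equation}

Suppose first that $x=\sum_{f\in F}a_f\lambda_f$, where $F\subseteq\Gamma\setminus\{e\}$ is finite and contains $g$. For $k\in K$ we have $u_kxu_k^*=\sum_{f\in F}a_fu_{kfk^{-1}}$ and $\pi(kfk^{-1})=f$. Multiplying out and using \eqref{eq:covariance}, we get
\begin{equation}\label{eq:expansion}
\Psi_m(x)=\sum_{f_1,f_2,f_3\in F}a_{f_1}\alpha_{f_1f_2^{-1}}(a_{f_2}^*a_{f_3})\cdot\frac1m\sum_{j=1}^mu_{W_j(f_1,f_2,f_3)}.
\end{equation}
By Lemma~\ref{lem:word}(ii), the summand indexed by $(g,g,g)$ is $a_ga_g^*a_g\lambda_g=x_gx_g^*x_g$. In every other summand, the average over $j$ is $\lambda_g$ times an average of the form \eqref{eq:small}, and so tends to zero. This proves \eqref{eq:limit} for finite sums.

The finite sums $y$ with $y_e=0$ are dense in $\ker\E_A$. Moreover, if $\|x\|,\|y\|\leq C$, changing one factor at a time gives
\begin{equation}\label{eq:lipschitz}
\|\Psi_m(x)-\Psi_m(y)\|\leq3C^2\|x-y\|,\qquad
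\|x_gx_g^*x_g-y_gy_g^*y_g\|\leq3C^2\|x-y\|
\end{equation}
for all $m$. Hence \eqref{eq:limit} holds in general.

Now let $b\in B$. By Case~1, $x:=b-b_e$ belongs to $B$, and it satisfies $x_e=0$ and $x_g=b_g$. Then \eqref{eq:limit} and \eqref{eq:descent} give $b_gb_g^*b_g\in B$, and Lemma~\ref{lem:root} gives $b_g\in B$.
\end{proof}

\section{The tracial case}\label{sec:tracial}

Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state, and let $\alpha$ be a trace-preserving action of $\Gamma$ on it. We equip the von Neumann crossed product $P:=M\rtimes_\alpha\Gamma$ with the trace $\tau\circ\E_M$ and its norm $\|\cdot\|_2$, and write $x_g:=\E_M(x\lambda_g^*)\lambda_g$. The \emph{tracial ultrapower} $P_\U$ is the quotient of $\ell^\infty(I,P)$ by the families with $\lim_{i\to\U}\|y_i\|_2=0$.

The next statement contains \cite[Theorem~6.4]{AKP}, the extraction theorem for $L^2$-compatible actions of mixed identity-free groups. Indeed, $L^2$-compatibility asks for (ii) below, together with a trace-preserving embedding of $\mathrm L(G)$ into $\mathrm L(\Gamma)_\U$ that sends $\lambda_w$ to $(\lambda_{\varphi_i(w)})_{i\to\U}$. Taking traces gives (i).

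\begin{theorem}\label{thm:tracial}
Suppose that a family $(g_i)_{i\in I}\subseteq\Gamma$ and an ultrafilter $\U$ on $I$ satisfy
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\{i\in I\mid\varphi_i(w)\neq e\}\in\U$ for all $w\in G\setminus\{e\}$;
\item $\lim_{i\to\U}\|\alpha_{g_i}(a)-a\|_2=0$ for all $a\in M$.
\end{enumerate}
Let $\{e\}\neq N\triangleleft\Gamma$, and let $B\subseteq M\rtimes_\alpha\Gamma$ be a von Neumann subalgebra, not necessarily unital, that is invariant under conjugation by $N$. Then $b_g\in B$ for all $b\in B$ and $g\in\Gamma$.
\end{theorem}

\begin{proof}
Put $u_w:=(\lambda_{\varphi_i(w)})_{i\to\U}\in P_\U$, and define $K$, $\Phi_m$ and $\Psi_m$ as in Subsection~\ref{subsec:proof}. Condition (ii) gives \eqref{eq:covariance}, and hence \eqref{eq:expansion}. By (i), the unitaries $u_w$, $w\in G$, are orthonormal. If each $v_j$ is $j$-framed, then the $v_j$ are distinct, so $\|\frac1m\sum_{j=1}^mu_{v_j}\|_2=m^{-1/2}$. We use this in place of \eqref{eq:small}. As before, we obtain for every finite sum $x$ that
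\[
\|\Phi_m(x)-x_e\|_2\to0,\qquad\text{and}\qquad
\|\Psi_m(x)-x_gx_g^*x_g\|_2\to0\ \text{ if }g\neq e,\ x_e=0.
\]
These limits extend to all $x\in P$. Indeed, by Kaplansky's density theorem, $x$ is the $\|\cdot\|_2$-limit of a norm-bounded sequence of finite sums $y$, and if $x_e=0$ we may replace each $y$ by $y-y_e$. The maps $\Phi_m$ and $x\mapsto x_g$ are $\|\cdot\|_2$-contractive, and for $\|x\|,\|y\|\leq C$ the inequalities \eqref{eq:lipschitz} hold with $\|\cdot\|_2$ on both sides.

For $x\in B$, the elements $\Phi_m(x)$ and $\Psi_m(x)$ are represented by families in $B$ whose norms are at most $\|x\|$ and $\|x\|^3$, respectively. Each of the two limits is therefore the $\|\cdot\|_2$-limit of a norm-bounded sequence in $B$, and so belongs to $B$. Given $b\in B$, the first limit gives $b_e\in B$. For $g\neq e$, the second limit, applied to $b-b_e$, gives $b_gb_g^*b_g\in B$. Lemma~\ref{lem:root} completes the proof.
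\end{proof}

\end{document}
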